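\documentclass[envcountsame,runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}

\newcommand{\Res}{\mathit{Res}}
\newcommand{\Sat}{\mathit{Sat}}
\newcommand{\sat}{\mathit{sat}}
\newcommand{\VC}{\mathit{VC}}
\newcommand{\EC}{\mathit{EC}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\GS}{\mathrm{GS}}
\newcommand{\GD}{\mathrm{GD}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{Exponential Lower Bounds for Saturation\\ in Pseudo-Boolean Solving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Lower Bounds for Saturation in Pseudo-Boolean Solving}
\institute{}
\maketitle

\begin{abstract}
Pseudo-Boolean solvers reason in subsystems of cutting planes, and many of them replace the division rule by saturation, known in integer programming as coefficient tightening. The cost of this replacement has been understood only under side conditions: either every addition cancels a variable, or the coefficients are polynomially bounded.

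\vspace{0.10cm}
We remove both conditions. Our lower bounds allow arbitrary real coefficients and give all linear programming reasoning away for free. First, we show that on CNF formulas cutting planes with saturation is polynomially equivalent to resolution. Second, we give a lower bound method for inputs that are not clauses. It shows that on every bounded-degree graph with $n$ vertices, $2^{\Omega(n)}$ saturation steps are needed to rule out a vertex cover of size $(1/2+\varepsilon)n$. On disjoint triangles, cancelling additions and division do this in $O(n)$ steps. Third, we prove a $2^{\Omega(n)}$ lower bound for even colouring formulas on expanders of large constant degree, which two divisions refute. Both families were proposed by Vinyals et al.\ (SAT 2018) as candidates for separating subsystems of cutting planes.
\end{abstract}

\section{Introduction}

Conflict-driven pseudo-Boolean solvers extend clause learning to $0$--$1$ linear inequalities~\cite{ChaiK03,LeBerreP10,ElffersN18}. Their natural proof system is cutting planes, which is exponentially stronger than resolution~\cite{CookCT87,Haken85}. Solvers implement only a part of it, however. They usually add two inequalities only when a variable cancels, and many of them do not divide. They use \emph{saturation}, which lowers every coefficient that exceeds the right-hand side. The same rule appears in mixed integer programming as coefficient tightening~\cite{MexiBGN23}.

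It is therefore natural to ask which of these restrictions matter. Vinyals, Elffers, Gir\'aldez-Cru, Gocht and Nordstr\"om~\cite{VinyalsEGGN18} began the systematic study of this question. They showed that on CNF inputs, resolution simulates cutting planes with saturation even when additions need not cancel, provided that the coefficients are polynomially bounded. Gocht, Nordstr\"om and Yehudayoff~\cite{GochtNY19} then proved that division can be exponentially stronger than saturation when all additions must cancel.

This leaves two problems. The first is whether large coefficients let saturation escape from resolution. They cannot simply be dismissed, since repeated addition makes coefficients grow exponentially and saturation does not scale them down. The second concerns the inputs that these solvers are built for, which contain cardinality constraints. Here the system is stronger than resolution, because it refutes every formula with an infeasible linear relaxation, including the pigeonhole principle written with cardinality constraints. Vinyals et al.\ proposed several families of this kind that are easy for cutting planes, among them vertex cover and even colouring formulas, and left it open to prove separations with them.

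\subsection{Contributions}

We settle the first problem in full, and the second for saturation on both of these families. We count only saturation steps. Between two such steps, a proof may pass to any linear consequence of what it has derived.

\begin{enumerate}
\item First, we show that a refutation of a CNF formula in $N$ variables with $s$ saturation steps can be turned into a resolution refutation with at most $N^2(s+1)$ steps, whatever its coefficients. (See Section~\ref{sec:cnf}.)

\item Second, we prove that for every graph with $n$ vertices and maximum degree $\Delta$, ruling out a vertex cover of size $(1/2+\varepsilon)n$ takes $\exp(\Omega(\varepsilon^3n/\Delta^5))$ saturation steps. It follows that division with cancelling additions can be exponentially stronger than saturation with unrestricted additions. (See Section~\ref{sec:vc}.)

\item Third, we prove that even colouring formulas on random regular graphs of sufficiently large constant degree need $2^{\Omega(n)}$ saturation steps. (See Section~\ref{sec:ec}.)

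\item Finally, we observe that these bounds hold for branch-and-bound solvers with linear programming, conflict learning, coefficient tightening and arbitrary restarts. (See Section~\ref{sec:further}.)
\end{enumerate}

\section{Definitions and Preliminaries}

We refer to the survey of Buss and Nordstr\"om~\cite{BussN21} for background on proof complexity and pseudo-Boolean solving, and to Schrijver~\cite{Schrijver86} for Farkas' lemma and Carath\'eodory's theorem.

A \emph{literal} is a variable $x$ or its negation $\bar x=1-x$. For a point $p\in[0,1]^N$ we write $p(\ell)$ for the value of the literal $\ell$. Every linear inequality has a unique \emph{normalized form} $\sum_\ell a_\ell\ell\ge A$, in which all $a_\ell\ge0$ and at most one literal of each variable has a positive coefficient. The number $A$ is its \emph{degree}. A \emph{formula} $F$ is a finite set of inequalities, and $P(F)$ is the polytope of points of $[0,1]^N$ that satisfy them. The formula is \emph{unsatisfiable} if $P(F)$ has no Boolean point.

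A \emph{restriction} is a partial Boolean assignment. It \emph{satisfies} an inequality if every point of $[0,1]^N$ that agrees with it does.

\medskip\noindent{\bf Resolution.} A clause $C$ is a set of literals without a complementary pair. We identify it with the inequality $C(p)\ge1$, where $C(p)=\sum_{\ell\in C}p(\ell)$. A resolution step derives $C\vee D$ from $C\vee x$ and $D\vee\bar x$. For an unsatisfiable CNF formula $F$, we denote by $\Res(F)$ the least number of steps needed to derive the empty clause.

\section{Notation for the Subsystems of Cutting Planes}

All our systems start from the inequalities of $F$ and the axioms $\ell\ge0$, and a refutation ends with $0\ge1$. Lines may be reused freely. The systems differ in how they add lines and in how they use the fact that the variables are Boolean. Table~\ref{tab:systems} lists them.

\begin{table}[t]
\centering
\caption{The four subsystems, and the length of their refutations of our two families.}
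\label{tab:systems}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{lllll}
\toprule
System & Addition & Boolean rule & Disjoint triangles & Even colouring\\
\midrule
$\CS$ & Cancelling & Saturation & $2^{\Omega(n)}$ & $2^{\Omega(n)}$\\
$\GS$ & General & Saturation & $2^{\Omega(n)}$ & $2^{\Omega(n)}$\\
$\CD$ & Cancelling & Division & $O(n)$ & not considered\\
$\GD$ & General & Division & $O(n)$ & $O(n)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Inference Rules}

\noindent{\bf 1. General addition (G):} Derive any positive linear combination of two lines.

\noindent{\bf 2. Cancelling addition (C):} The same, except that some variable must occur with opposite signs in the two lines and vanish in the result.

\noindent{\bf 3. Division (D):} From $\sum a_\ell\ell\ge A$ with integer coefficients, and a positive integer $c$, derive $\sum\lceil a_\ell/c\rceil\ell\ge\lceil A/c\rceil$.

\noindent{\bf 4. Saturation (S):} From a normalized inequality $K\colon\sum a_\ell\ell\ge A$ with $A>0$, derive $\sat(K)\colon\sum\min(a_\ell,A)\,\ell\ge A$.

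\subsection{Saturation with Free Linear Programming}

We prove our lower bounds in the following model.

\begin{definition}
A \emph{saturation refutation} of $F$ is a sequence of inequalities $L_1,\dots,L_s$ with real coefficients such that
\begin{enumerate}
\item each $L_j$ is $\sat(K_j)$ for some inequality $K_j$ of positive degree that holds on $P(F\cup\{L_1,\dots,L_{j-1}\})$, and
\item $P(F\cup\{L_1,\dots,L_s\})$ is empty.
\end{enumerate}
We denote by $\Sat(F)$ the least possible $s$.
\end{definition}

Every line of a $\GS$ refutation holds on the polytope defined by $F$ and the results of the saturation steps up to that line. Hence every $\GS$ or $\CS$ refutation of $F$ has at least $\Sat(F)$ saturation steps.

\section{Equivalence of Saturation and Resolution on CNF Formulas}
\label{sec:cnf}

The simulation in~\cite{VinyalsEGGN18} represents a line by clauses, whose number grows with the coefficients. We give the clauses real weights instead. Carath\'eodory's theorem then limits their number to $N+1$.

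\begin{theorem}\label{thm:cnf}
For every unsatisfiable CNF formula $F$ in $N\ge1$ variables,
\[
\Sat(F)\le\Res(F)\le N^2(\Sat(F)+1).
\]
\end{theorem}

The proof rests on a packing lemma. In a family of weighted clauses, the \emph{load} of a literal is the total weight of the clauses that contain it.

\begin{lemma}\label{lem:packing}
Let $\cC$ be a set of clauses, and let $\sum a_\ell\ell\ge A$ be a normalized inequality with $A>0$ that holds on $P(\cC)$. With at most $N^2$ resolution steps from $\cC$ one can obtain a family of positively weighted clauses of total weight $A$ in which every literal $\ell$ has load at most $a_\ell$.
\end{lemma}

\begin{proof}
Call a family of clauses $C_i$ with weights $\mu_i>0$ a \emph{certificate} if
\begin{equation}\label{eq:cert}
\sum_\ell a_\ell\,p(\ell)-A\ \ge\ \sum_i\mu_i\,(C_i(p)-1)\qquad\text{for all }p\in[0,1]^N.
\end{equation}
Consider the cone of affine functions generated by the literals and the functions $C(p)-1$ for $C\in\cC$. It contains $1=x+\bar x$. By Farkas' lemma it contains the left side of~\eqref{eq:cert}. This is also true if $P(\cC)$ is empty, since the cone then contains $-1$. Affine functions form a space of dimension $N+1$, so by Carath\'eodory's theorem $N+1$ generators suffice. Dropping the literals among them gives a certificate with at most $N+1$ clauses.

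Next we remove opposite literals, one variable $x$ at a time. Suppose the certificate contains both $C\vee x$ and $D\vee\bar x$, and let $t$ be the smaller of their weights. Lower both weights by $t$ and delete any clause of weight zero. Add $C\vee D$ with weight $t$, unless it contains a complementary pair. We have
\[
(C(p)+p(x)-1)+(D(p)+p(\bar x)-1)=C(p)+D(p)-1.
\]
This is at least $(C\vee D)(p)-1$, and it is nonnegative if there is a complementary pair. So~\eqref{eq:cert} is preserved. The step does not enlarge the family, it lowers the number of clauses that mention $x$, and it introduces no new literal. After at most $N$ steps $x$ occurs in at most one polarity, and this remains true from then on. After at most $N^2$ steps it is true of every variable.

Let $W$ be the total weight, let $w_\ell$ be the load of $\ell$, and let $E=\{\ell: w_\ell>a_\ell\}$. The set $E$ has no complementary pair. So there is a Boolean point that gives value $1$ to the literals of $E$, and value $0$ to every other literal with $a_\ell>0$. At this point,~\eqref{eq:cert} gives
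\[
W-\sum_{\ell\in E}(w_\ell-a_\ell)\ge A.
\]
For each $\ell\in E$ in turn, lower the weights of clauses containing $\ell$ until its load is at most $a_\ell$. This costs at most $w_\ell-a_\ell$ in total weight. At least $A$ remains, and we scale it down to $A$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:cnf}]
A resolution step is an addition followed by a saturation, which gives the first inequality.

For the second, let $L_1,\dots,L_s$ be a saturation refutation. We derive sets of clauses $F=\cC_0\subseteq\dots\subseteq\cC_s$ with $P(\cC_j)\subseteq P(F\cup\{L_1,\dots,L_j\})$. Given $\cC_{j-1}$, the inequality $K_j\colon\sum a_\ell\ell\ge A$ holds on $P(\cC_{j-1})$. Let $\cC_j$ be obtained by adding the clauses $D_i$ that Lemma~\ref{lem:packing} provides, and let $\mu_i$ be their weights. No load exceeds the total weight $A$, so every $p\in P(\cC_j)$ satisfies
\[
A=\sum_i\mu_i\le\sum_i\mu_iD_i(p)\le\sum_\ell\min(a_\ell,A)\,p(\ell).
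\]
This is $L_j$. Finally, $P(\cC_s)$ is empty, so the lemma applies to $0\ge1$. It yields a nonempty family in which all loads are zero, that is, the empty clause. \qed
\end{proof}

\section{Separation for Vertex Cover with and without Division}
\label{sec:vc}

We now turn to formulas that are not in CNF. Here Lemma~\ref{lem:packing} no longer applies, since a cardinality constraint is in general not a linear consequence of the clauses it implies.

\begin{definition}[Vertex cover formulas]
For a graph $G=(V,E)$ and a number $b$, the formula $\VC(G,b)$ consists of $x_u+x_v\ge1$ for all $uv\in E$, together with $\sum_{v\in V}x_v\le b$.
\end{definition}

For $b\ge|V|/2$ the point with all coordinates $1/2$ lies in the linear relaxation, so any refutation must use a Boolean rule.

\begin{theorem}\label{thm:vc}
\begin{enumerate}
\item If $G$ consists of $t$ disjoint triangles, then $\VC(G,2t-1)$ has a $\CD$ refutation with $5t$ inferences.
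\item Let $G$ be any graph with $n$ vertices and maximum degree at most $\Delta$, where $\Delta\ge1$. Let $0<\varepsilon\le1/3$ and $b\ge(1/2+\varepsilon)n$. If $\VC(G,b)$ is unsatisfiable, then
\[
\Sat(\VC(G,b))\ \ge\ \frac16\exp\left(\frac{\varepsilon^3n}{192(\Delta+1)^5}\right).
\]
\end{enumerate}
\end{theorem}

Part (2) applies to the formula of part (1) with $\varepsilon=1/12$ once $t\ge4$.

\subsection{Upper Bound on Triangles with Division}

\begin{proof}[of Theorem~\ref{thm:vc}, part (1)]
In normalized form the cardinality constraint is $\sum_v\bar x_v\ge t+1$. Suppose we have derived $\bar x+\bar y+\bar z+R\ge B$, where $x,y,z$ are the variables of a triangle and $R$ is a sum of other literals. Adding $x+y\ge1$ gives $\bar z+R\ge B-1$, and then adding $x+z\ge1$ gives $x+R\ge B-1$. Adding $y+z\ge1$ to the first line gives $\bar x+R\ge B-1$. The last two results add up to $2R\ge2B-3$, and division by $2$ gives $R\ge B-1$. All four additions cancel a variable. After $t$ triangles we reach $0\ge1$. \qed
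\end{proof}

\subsection{Lower Bound with Saturation}

The proof of part (2) uses two lemmas that hold for arbitrary formulas. The \emph{mass} of a saturated inequality $\sum b_\ell\ell\ge A$ is $\sum b_\ell/A$. For a clause this is the width.

The idea is to keep a set of fractional solutions that are each far from the centre of the cube in only a few coordinates. Suppose one of them satisfies $K$ but violates $\sat(K)$. Then some literal with a fractional value has a coefficient as large as the degree. Setting this literal to $0$ lowers the left side by a constant fraction of the degree. That margin pays for releasing a coordinate fixed earlier, unless the inequality has large mass. The following definition records what we need.

\begin{definition}
A finite nonempty set $\cP\subseteq P(F)$ is \emph{$(\gamma,\eta)$-resilient}, for $0<\gamma<1$ and $\eta>0$, if the following hold.
\begin{enumerate}
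\item All coordinates of its points lie in $\{0,1\}\cup[1/3,2/3]$.
\item For every $p\in\cP$ and every literal $\ell$ with $0<p(\ell)<1$, there is a random point $q\in\cP$ such that $\Ex\,q(\ell)\le\eta$ and
\begin{equation}\label{eq:resilient}
\Ex\,q(\ell')\ \le\ (1-\gamma)\,\frac{p(\ell')}{1-p(\ell)}+\eta
\end{equation}
for every literal $\ell'$ of a different variable.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:mass}
If $\cP$ is $(\gamma,\eta)$-resilient, then every saturation refutation of $F$ has a line of mass at least $\gamma/(3\eta)$ that is violated by a point of $\cP$.
\end{lemma}

\begin{proof}
Since the final polytope is empty, there is a first line $L_j$ that is violated by a point of $\cP$. All points of $\cP$ satisfy $F$ and the earlier lines, so they satisfy $K_j$. Scale $K_j$ to read $\sum a_\ell\ell\ge1$. Put $b_\ell=\min(a_\ell,1)$ and $h(p)=\sum b_\ell\,p(\ell)$, and let $m=\sum b_\ell$ be the mass of $L_j$.

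Let $p$ minimize $h$ on $\cP$, so that $h(p)<1$. As $p$ satisfies $K_j$, there is a literal $\ell$ with $a_\ell>1$ and $p(\ell)>0$. Then $b_\ell=1$, $b_{\bar\ell}=0$, and $1/3\le p(\ell)\le h(p)<1$. Let $q$ be the random point given for $p$ and $\ell$. By minimality and~\eqref{eq:resilient},
\[
h(p)\le\Ex\,h(q)\le(1-\gamma)\,\frac{h(p)-p(\ell)}{1-p(\ell)}+\eta m\le(1-\gamma)\,h(p)+\eta m.
\]
The last step uses $h(p)\le1$. Hence $m\ge\gamma h(p)/\eta\ge\gamma/(3\eta)$. \qed
\end{proof}

Lines of large mass are eliminated by a random restriction. Let $\Gamma$ be a graph on the $N$ variables. A restriction is \emph{$(\Gamma,\pi)$-sparse} if its domain is an independent set of $\Gamma$ of size at most $2\pi N$.

\begin{lemma}\label{lem:size}
Let $\Gamma$ have maximum degree at most $D$, where $D\ge1$, and let $0<\pi\le1/(2D)$. Suppose that $F$ is unsatisfiable, and that for every $(\Gamma,\pi)$-sparse restriction $\sigma$ there is a $(\gamma,\eta)$-resilient subset of $P(F)$ whose points all agree with $\sigma$. Then
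\[
\Sat(F)\ \ge\ \frac16\exp\left(\frac{\pi\gamma}{24\,\eta\,(D^2+1)}\right).
\]
\end{lemma}

We prove this lemma in the appendix. It remains to construct the resilient sets.

\begin{proof}[of Theorem~\ref{thm:vc}, part (2)]
Take $\Gamma=G$, $D=\Delta$ and
\[
\pi=\frac{\varepsilon}{4(\Delta+1)},\qquad w=\left\lfloor\frac{\varepsilon n}{2(\Delta+1)}\right\rfloor,\qquad\beta=\frac{1+\varepsilon}2 .
\]
Fix a $(\Gamma,\pi)$-sparse restriction $\sigma$. A \emph{state} is a restriction $\tau$ that extends $\sigma$ by at most $w$ variables and does not set two adjacent vertices to $0$. In particular, $\sigma$ is a state. Let $p_\tau$ be the point that agrees with $\tau$, equals $1$ on the unassigned neighbours of vertices set to $0$, and equals $\beta$ elsewhere.

This point satisfies the edge constraints, since $\beta>1/2$. A state assigns at most $\varepsilon n/(\Delta+1)$ variables, so at most $\varepsilon n$ coordinates differ from $\beta$. The coordinates therefore sum to at most $\beta n+\varepsilon n/2\le b$. Thus the points $p_\tau$ form a subset $\cP$ of the relaxation. Its fractional coordinates all equal $\beta\in[1/3,2/3]$.

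Let $p=p_\tau$, and let $\ell$ be a literal of a variable $x_v$ with $p(x_v)=\beta$. Extend $\tau$ to $\tau'$ by setting $\ell$ to $0$. No neighbour of $v$ is set to $0$, so $\tau'$ has no two adjacent zeros, and we define $p_{\tau'}$ as above. We check that
\[
p_{\tau'}(\ell')\le(1-\varepsilon)\,\frac{p(\ell')}{1-p(\ell)}
\]
for every literal $\ell'$ of another variable. If $\ell=\bar x_v$, then no other coordinate changes, and $1-p(\ell)=\beta\le1-\varepsilon$. If $\ell=x_v$, then the only other changes are from $\beta$ to $1$. So no such literal grows by more than a factor $1/\beta$, and
\[
\frac1\beta=\frac2{1+\varepsilon}\le2=\frac{1-\varepsilon}{1-p(\ell)}.
\]

If $\tau'$ is a state, let $q=p_{\tau'}$. Otherwise $\tau'$ extends $\sigma$ by exactly $w+1$ variables. Unassign one of these uniformly at random, and let $q$ be the point of the resulting state. A coordinate changes only if the unassigned vertex lies in its closed neighbourhood. This has probability at most
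\[
\frac{\Delta+1}{w+1}\le\eta:=\frac{2(\Delta+1)^2}{\varepsilon n}.
\]
Hence $\cP$ is $(\varepsilon,\eta)$-resilient, and Lemma~\ref{lem:size} gives the bound. \qed
\end{proof}

\section{Separation for Even Colouring with and without Division}
\label{sec:ec}

The formulas of this section, due to Markstr\"om~\cite{Markstrom06}, have no global constraint. Their relaxation consists of equations, so fixing one variable forces others to move.

\begin{definition}[Even colouring formulas]
Let $G=(V,E)$ be a $d$-regular graph with $d$ even. The formula $\EC(G)$ has a variable $x_e$ for each edge, and for each vertex $v$ the inequalities $\sum_{e\ni v}x_e\ge d/2$ and $\sum_{e\ni v}\bar x_e\ge d/2$. Together they state the \emph{equation of $v$}, namely $\sum_{e\ni v}x_e=d/2$.
\end{definition}

\begin{theorem}\label{thm:ec}
Let $G$ be a $d$-regular graph on $n$ vertices with $d$ even and $|E|$ odd.
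\begin{enumerate}
\item $\EC(G)$ has a $\GD$ refutation with $O(n)$ additions and two divisions.
\item Suppose that $n\ge4000$, and that all adjacency eigenvalues of $G$ other than the largest have absolute value at most $d/160$. Then
\[
\Sat(\EC(G))\ge\frac16\exp\left(\frac{n}{10^7d^3}\right).
\]
\end{enumerate}
\end{theorem}

For fixed $d\ge3$, with probability tending to $1$, the nontrivial eigenvalues of a uniformly random $d$-regular graph have absolute value at most $2\sqrt{d-1}+1$~\cite{Friedman08,Bordenave20}. The theorem therefore applies to almost all $d$-regular graphs of odd order, for every sufficiently large constant $d\equiv2\pmod4$.

\subsection{Upper Bound with Division}

Part (1) is the standard argument, which we include for completeness.

\begin{proof}[of Theorem~\ref{thm:ec}, part (1)]
Summing over all vertices gives $2\sum_ex_e\ge|E|$ and $2\sum_e\bar x_e\ge|E|$. Divide both by $2$ and add the results. Since $|E|$ is odd, this gives $|E|\ge|E|+1$. \qed
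\end{proof}

\subsection{Lower Bound with Saturation}

A graph with an edge has an eigenvalue at most $-1$, so the hypothesis forces $d\ge160$. Put $\theta=d/20$. For $S\subseteq V$, let $e(S)$ be the number of edges inside $S$, and define the potential
\[
\Phi(S)=|S|-e(S)/\theta .
\]
Call $S$ \emph{small} if $|S|\le n/160$, and \emph{closed} if every vertex outside $S$ has at most $\theta$ neighbours in $S$. The expander mixing lemma~\cite{AlonC88} gives $2e(S)\le d|S|^2/n+d|S|/160$. Hence every small set $S$ satisfies
\begin{equation}\label{eq:small}
2e(S)\le\tfrac{\theta}{4}|S|\qquad\text{and}\qquad\tfrac78|S|\le\Phi(S)\le|S|.
\end{equation}

Fix a restriction $\sigma$ whose domain is a matching $M$. A \emph{state} is a pair $(S,\rho)$ such that
\begin{itemize}
\item $S$ is small and closed, and $\Phi(S)\le n/200$;
\item $\rho$ is a restriction extending $\sigma$ that assigns exactly the edges that lie in $M$ or touch $S$; and
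\item $\rho$ satisfies the equations of all vertices in $S$.
\end{itemize}
For example, $(\emptyset,\sigma)$ is a state. The first lemma says that a state can be completed by values close to $1/2$.

\begin{lemma}\label{lem:complete}
For every state $(S,\rho)$ there is a point of $P(\EC(G))$ that agrees with $\rho$ and has all its other coordinates in $[2/5,3/5]$.
\end{lemma}

The proof is in the appendix. Choose one such point for each state, and let $\cP$ be the set of chosen points.

\begin{lemma}\label{lem:ecresilient}
The set $\cP$ is $(1/10,\,1600/n)$-resilient.
\end{lemma}

\begin{proof}
Let $p$ be the point of a state $(S,\rho)$, and let $\ell$ be a literal of an edge $e$ that $\rho$ does not assign. Let $u$ be an endpoint of $e$, so that $u\notin S$. We build a random state in three steps.

\smallskip\noindent\emph{Closing.} Add $u$ to $S$. Then, as long as some outside vertex has more than $\theta$ neighbours in the current set, add it too. The first addition raises $\Phi$ by at most $1$, and the others do not raise it. By~\eqref{eq:small}, a small set with potential at most $n/200+1$ has at most $n/175+8/7\le n/160-1$ vertices, where we used $n\ge4000$. By induction, every set in the process is small. We end with a small closed set $S'$ such that $\Phi(S')\le n/200+1$.

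\smallskip\noindent\emph{Assigning.} By~\eqref{eq:small}, every nonempty subset of $S'\setminus S$ has a vertex with at most $\theta/4$ neighbours in that subset. So we can order $S'\setminus S$ such that each vertex has at most $\theta/4$ earlier neighbours. Set $\ell$ to $0$, and visit the vertices in this order.

When a vertex is visited, its assigned edges are those to $S$, those to earlier vertices, at most one edge of $M$, and possibly $e$. There are at most $\theta+\theta/4+2\le d/10$ of them. Assign its other edges uniformly at random subject to its equation. Given the past, each literal of these edges becomes true with probability at most $(d/2)/(9d/10)<3/5$. Let $\rho'$ be the resulting restriction.

\smallskip\noindent\emph{Releasing.} While the current set has potential greater than $n/200$, remove from it a vertex chosen uniformly among those with at most $\theta/2$ neighbours in the set. Then unassign the edges outside $M$ that no longer touch the set.

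A removal keeps the set small and closed, and it keeps the equations of the remaining vertices satisfied. It lowers $\Phi$ by at least $1/2$, so we reach a state after at most two removals. By~\eqref{eq:small}, before each removal the set has more than $n/200$ vertices and at least half of them are eligible. A given vertex is thus chosen with probability at most $400/n$ each time. Hence, conditioned on $\rho'$, a given edge is released with probability at most $\eta=1600/n$.

\smallskip
Let $q$ be the point of the final state. Then $\Ex\,q(\ell)\le\eta$. Let $\ell'$ be a literal of another edge, and recall that $1-p(\ell)\le3/5$. If $\rho$ assigns this edge, then $\Ex\,q(\ell')\le p(\ell')+\eta$, which implies~\eqref{eq:resilient} with $\gamma=1/10$. Otherwise $p(\ell')\ge2/5$. The edge is then either never assigned, so that $q(\ell')\le3/5$, or it is assigned in the second step. In both cases
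\[
\Ex\,q(\ell')\le\frac35+\eta=\frac9{10}\cdot\frac{2/5}{3/5}+\eta\le\frac9{10}\cdot\frac{p(\ell')}{1-p(\ell)}+\eta. \eqno\qed
\]
\end{proof}

\begin{proof}[of Theorem~\ref{thm:ec}, part (2)]
Let $\Gamma$ be the line graph of $G$, and let $D=2d-2$ and $\pi=1/(4d)$. The domain of a $(\Gamma,\pi)$-sparse restriction is a matching, so Lemma~\ref{lem:ecresilient} supplies the hypothesis of Lemma~\ref{lem:size}. Since $D^2+1\le4d^2$, the exponent in that lemma is at least $n/(6144000\,d^3)$. \qed
\end{proof}

\section{Further Separations and Consequences for Solvers}
\label{sec:further}

\subsection{Separations between the Subsystems}

\begin{corollary}
On CNF formulas, $\GS$ is polynomially equivalent to resolution. In particular, it needs exponential length for the clausal pigeonhole principle, for Tseitin formulas on bounded-degree expanders, and with high probability for random $3$-CNF formulas of large constant density.
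\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:cnf} with the resolution lower bounds of~\cite{Haken85,Urquhart87,ChvatalS88}. For a proof with rational coefficients the translation runs in polynomial time. The first certificate in Lemma~\ref{lem:packing} is a basic solution of a linear program, and the resolution steps only subtract and copy weights. \qed
\end{proof}

The pigeonhole principle has short $\GD$ refutations~\cite{CookCT87}, so $\GD$ is exponentially stronger than $\GS$ on this CNF family. With a cardinality constraint in the input, cancelling additions already suffice.

\begin{corollary}
There are formulas in $N$ variables that have $\CD$ refutations of length $O(N)$ and need $\GS$ refutations of length $2^{\Omega(N)}$.
\end{corollary}

\begin{proof}
Apply both parts of Theorem~\ref{thm:vc} to disjoint triangles. \qed
\end{proof}

Theorem~\ref{thm:vc} also applies to an $r\times c$ toroidal grid with $r\ge3$ odd and $c\ge4$. This graph is partitioned into $c$ cycles of length $r$, so it has no vertex cover of size $b=c(r+1)/2-1$. With $\varepsilon=1/(4r)$ we find that $\exp(\Omega(c/r^2))$ saturation steps are needed to prove this.

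\subsection{Branch-and-Bound with Learning and Restarts}

The model also captures inferences made at a node of a search tree. For a restriction $\rho$, let $C_\rho$ be the clause of all literals that $\rho$ makes false.

\begin{proposition}\label{prop:node}
Let $F'$ be a formula, and let $K\colon\sum a_\ell\ell\ge A$ be a normalized inequality with $A>0$ in variables that $\rho$ does not assign. Suppose that $K$ holds at all points of $P(F')$ that agree with $\rho$. Then
\[
\sum_\ell\min(a_\ell,A)\,\ell+A\sum_{\ell\in C_\rho}\ell\ \ge\ A
\]
is the saturation of an inequality that holds on $P(F')$.
\end{proposition}

\begin{proof}
Each of the finitely many vertices $p$ of $P(F')$ either satisfies $K$ or has $C_\rho(p)>0$. So $\sum a_\ell\ell+B\sum_{\ell\in C_\rho}\ell\ge A$ holds on $P(F')$ for some $B\ge A$. Its saturation is the stated inequality. \qed
\end{proof}

Thus one saturation step simulates coefficient tightening at a node. With $K$ equal to $0\ge1$, one step derives the clause $C_\rho$ of any node whose relaxation is infeasible. This includes resolvents, reason clauses for propagations, and the clause that closes a branching on a variable. Linear combinations, such as the dual proofs of~\cite{WitzigBH17}, are free.

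A solver limited to these inferences therefore makes at least $\Sat(F)$ of them. This holds for all branching, deletion and restart policies. It does not hold once the solver adds other cuts, such as Gomory or clique cuts.

\section{Related Work}

\noindent{\bf Previous Work on Subsystems of Cutting Planes:} Cancelling addition goes back to Hooker~\cite{Hooker88}. The four systems of Table~\ref{tab:systems} were compared by Vinyals et al.~\cite{VinyalsEGGN18}, whose simulation is the closest predecessor of Theorem~\ref{thm:cnf}. The idea of representing a line by clauses and replacing cancellations by resolution steps is theirs. What we add is the weighted representation and its compression. Goerdt~\cite{Goerdt91} and Hirsch and Nikolenko~\cite{HirschN05} studied cutting planes with a bound on the degree of the lines, and the latter gave a simulation by resolution whose cost depends on that bound. Gocht et al.~\cite{GochtNY19} separated $\CD$ from $\CS$, and also showed that one saturation step can take many divisions to simulate. Our separation strengthens their first result from $\CS$ to $\GS$ with unrestricted coefficients.

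\medskip\noindent{\bf Previous Lower Bounds with Large Coefficients:} Interpolation gives exponential lower bounds for cutting planes~\cite{Pudlak97}, for its semantic version~\cite{FilmusHL16}, and for lift-and-project cuts~\cite{Dash05}. The last two systems include saturation. Their hard formulas are also hard with division, so they do not tell the two rules apart. Basu et al.~\cite{BasuCDJ23} used disjoint triangles to separate cutting planes from branch-and-bound on variables. Theorem~\ref{thm:vc} and Proposition~\ref{prop:node} extend their exponential bound, with a smaller constant in the exponent, from trees to proofs that learn, tighten and reuse inequalities.

\medskip\noindent{\bf Comparison of Our Method with Rank and Width Arguments:} Moving between fractional points is the basis of the protection lemmas used for rank lower bounds~\cite{BureshGHMP06}. Releasing assignments is the basis of the game for resolution width~\cite{AtseriasD08}, and random restrictions are a standard way to pass from width to length~\cite{BeameP96}. The closure in Section~\ref{sec:ec} is of a familiar kind on expanders~\cite{AlekhnovichR01}, and Lemma~\ref{lem:complete} uses the threshold argument behind Trevisan's bipartiteness ratio~\cite{Trevisan12}. The new ingredient is the margin $\gamma$ in~\eqref{eq:resilient}. It lets a fractional point forget assignments, which a rank argument never has to do, and it makes mass play the role of width.

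\section{Conclusions}

We have shown that large coefficients and unrestricted additions do not make up for the absence of division. On CNF formulas, saturation is polynomially equivalent to resolution. On vertex cover and even colouring formulas it needs exponentially many steps, even with a linear programming oracle, while division needs linearly many.

Our bound for even colouring requires large constant degree. In a $4$-regular graph, fixing one edge ties the other three at a vertex so tightly that the margin in~\eqref{eq:resilient} disappears. The same happens for the exactly-one constraints of perfect matching formulas. We leave both cases open.

\section*{Appendix}

\subsection*{1.\quad Proof of Lemma~\ref{lem:size}}

\begin{proof}
Mark each variable independently with probability $\pi$. Let $\sigma$ give independent uniformly random values to the marked variables that have no marked neighbour in $\Gamma$. Its domain is an independent set. By Markov's inequality, $\sigma$ is $(\Gamma,\pi)$-sparse with probability at least $1/2$.

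Put $m=\gamma/(3\eta)$. Consider a saturated inequality of mass at least $m$, scaled to read $\sum b_\ell\ell\ge1$, so that all $b_\ell\in[0,1]$. Each variable has at most $D^2$ others within distance two in $\Gamma$. So the variables can be split into $D^2+1$ classes such that closed neighbourhoods are pairwise disjoint within each class. Choose a class whose literals have total coefficient at least $m/(D^2+1)$.

For each literal $\ell$ of this class with $b_\ell>0$, let $\xi_\ell$ indicate that $\sigma$ makes $\ell$ true. These indicators are independent, and each has mean at least $\pi(1-\pi)^D/2\ge\pi/4$. Since $1-e^{-b}\ge b/2$ on $[0,1]$, we have $\Ex\,e^{-b_\ell\xi_\ell}\le e^{-\pi b_\ell/8}$. If $\sigma$ does not satisfy the inequality, then $\sum b_\ell\xi_\ell<1$. The probability of this is at most
\[
e\cdot\Ex\exp\Bigl(-\sum b_\ell\xi_\ell\Bigr)\le e^{1-z},\qquad\text{where }z=\frac{\pi m}{8(D^2+1)}=\frac{\pi\gamma}{24\,\eta\,(D^2+1)}.
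\]

Suppose a saturation refutation has fewer than $e^z/6$ lines. As $e/6<1/2$, a union bound gives a $(\Gamma,\pi)$-sparse $\sigma$ that satisfies all its lines of mass at least $m$. No point that agrees with $\sigma$ violates any of these lines. This contradicts Lemma~\ref{lem:mass} for the resilient set associated with $\sigma$. \qed
\end{proof}

\subsection*{2.\quad Proof of Lemma~\ref{lem:complete}}

\begin{proof}
Let $U=V\setminus S$, and let $H$ be the set of unassigned edges. All of them lie inside $U$. For $v\in U$, put
\[
g_v=\sum_{e\ni v,\ e\notin H}\bigl(\tfrac12-\rho(x_e)\bigr).
\]
Since $S$ is closed and $M$ is a matching, this sum has at most $\theta+1$ terms. So $|g_v|\le(\theta+1)/2$.

It suffices to find $y\in[-1/10,1/10]^H$ with $\sum_{e\in H,\,e\ni v}y_e=g_v$ for all $v\in U$, because we can then set $x_e=1/2+y_e$ on $H$. The vectors of vertex sums of such $y$ form a compact convex subset of $\mathbb{R}^U$. Its support function is $z\mapsto\frac1{10}\sum_{uv\in H}|z_u+z_v|$. By the separating hyperplane theorem, this set contains $g$ provided that
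\begin{equation}\label{eq:dual}
\sum_{uv\in H}|z_u+z_v|\ \ge\ 5(\theta+1)\sum_{v\in U}|z_v|\qquad\text{for all }z\in\mathbb{R}^U.
\end{equation}

For $t>0$, let $z^t_v$ be the sign of $z_v$ if $|z_v|>t$, and $0$ otherwise. Then $|z_v|=\int_0^\infty|z^t_v|\,dt$ and $|z_u+z_v|=\int_0^\infty|z^t_u+z^t_v|\,dt$. So it is enough to prove~\eqref{eq:dual} for $z\in\{-1,0,1\}^U$.

Extend such a $z$ by zero on $S$, and let $k$ be the size of its support. The least eigenvalue of $G$ is at least $-d/160$, so
\[
\sum_{uv\in E}(z_u+z_v)^2\ge(d-d/160)\,k.
\]
The edges touching $S$ contribute at most $\theta k$ to this sum. The edges of $M$ contribute at most $2k$, since $(z_u+z_v)^2\le2z_u^2+2z_v^2$. Moreover, $|z_u+z_v|\ge(z_u+z_v)^2/2$. Using $\theta=d/20$ and $d\ge160$, we obtain
\[
\sum_{uv\in H}|z_u+z_v|\ \ge\ \frac{d-d/160-\theta-2}{2}\,k\ \ge\ \frac{2d}{5}\,k\ \ge\ 5(\theta+1)\,k. \eqno\qed
\]
\end{proof}

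\end{document}
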